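\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}

\begin{document}
\title{\bf On the existence of true compactons in two- and three-dimensional tensegrity beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Micheletti, Ruscica and Fraternali indicate that an impact on a 2D or 3D tensegrity beam launches a nearly compact compression wave. That wave carries part of the impact energy, and loses some of it when it travels, reflects or collides. This work proves that the same equations of motion admit true compactons. We take an elastic cell with any number of vibration modes and no symmetry, subject to a rank condition and a balance condition, and we link its copies through bundles of slack cables. For any finite list of impact speeds and a sufficiently stiff cell, the bundles can be tuned so that each of these impacts launches a wave that occupies at most two cells and carries all the energy. Such waves reflect without loss at a fixed base. Their head-on and overtaking collisions are exactly elastic, with explicit phase shifts, outside an arbitrarily small fraction of the relative phases. The hypotheses are verified for 2D and 3D beams of arbitrary thickness, chiral ones included, for almost every choice of large member stiffnesses.
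\end{abstract}

\section{Introduction}\label{intro}

Lattices with stiffening interactions transport energy through compression solitary waves \cite{Nesterenko}. Tensegrity metamaterials obtain such interactions from linearly elastic bars and cables, by way of large displacements and slackening, and their 1D wave dynamics has been studied by numerical and long-wave methods (refer, e.g., to \cite{FSD,Motta}). Of special interest are compactons, which vanish outside a bounded region and survive mutual collisions \cite{RH}. In uncompressed power-law chains, compact support is a feature of the continuum approximation: the lattice waves exist \cite{FW}, but have doubly exponential tails \cite{EP}.

Micheletti, Ruscica and Fraternali \cite{MRF} took the subject to two and three dimensions. In their simulations, an impact thermalizes the end of a beam and emits a localized wave, which carries about 19\% of the energy in 2D and 38\% in 3D. The 2D wave loses about 15\% of its energy on reflection, and between 3.6\% and 8.7\% in a head-on collision. They call these waves quasi-compactons, and leave their analytic study open.

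The available exact results concern simpler systems. Plane solitary waves have been constructed in 2D lattices with one node per cell \cite{FM,CH,CKBR}. Chains with one internal resonator per cell carry solitary waves under an antiresonance condition \cite{KSX,FGW}. These waves are not compact. Strictly compact waves occur in the 1D ding-dong model \cite{RP}. James \cite{James} inferred them, from numerically computed periodic waves, in chains of beads separated by gaps, and identified free flight as their cause. Finite linear chains can be designed to act as perfect Newton's cradles \cite{Vaia}. A multidimensional beam poses a further difficulty. Each of its cells has many elastic, lateral and rotational degrees of freedom, and a compacton must leave every one of them exactly at rest.

The present study shows that this can be achieved in the fully nonlinear mechanical model of \cite{MRF}, by tuning only the cables between the cells. In the resulting beams, the transported fraction of the impact energy is 100\%, and the losses in propagation, reflection and binary collisions are zero. To our knowledge, this is the first existence proof for compactons in 2D or 3D tensegrity lattices. The beams are not those simulated in \cite{MRF}, since their interface cables are slack at rest.

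We borrow the free-flight mechanism from \cite{James}. The cancellation of residual vibration is a passive counterpart of input shaping \cite{SS}, and time-reversal symmetry has been used before to construct lossless hopping motions \cite{Ruina}. The new step is to tune a convex, piecewise linear force law so that the encounter of two arbitrary cells is a brake orbit, that is, a motion in which all the nodes stop at the same instant.

We begin with the mechanical model (Sect.~\ref{model}), and then construct the lossless bounce of two cells (Sect.~\ref{bounce}). Sect.~\ref{waves} deals with compactons and their collisions. Sect.~\ref{beams} verifies the hypotheses for beams of arbitrary thickness, and Sect.~\ref{conclusions} discusses the limits of the results.

\section{Mechanical modeling of beams with slack interfaces}\label{model}

We use dimensionless variables in $\R^d$, $d=2,3$. As in \cite{MRF}, the mass is lumped at the nodes and the motion obeys
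\begin{equation}\label{motion}
\mathbf{M}\ddot\pb+\mathbf{A}(\pb)\,\mathbf{t}(\pb)=\mathbf{0},
\end{equation}
where $\mathbf{M}$ is the mass matrix, $\mathbf{A}$ is the equilibrium operator, and $\mathbf{t}$ collects the axial forces. A member with stiffness $k$, length $l$ and rest length $\bar l$ carries the force $k(l-\bar l)$ if it is a bar, and $k(l-\bar l)_+$ if it is a cable. Members interact only at the nodes.

\subsection{Unit-level description}

A \emph{cell} is a whole cross-sectional slice of the beam, with nodes $\pb_1,\dots,\pb_N$. Cell $n$ is its translate by $na\eb$, where $\eb$ is the axial unit vector and $a$ is the lattice constant. We assume the following.

\begin{itemize}
\item[(A1)] The nodes affinely span $\R^d$. The isolated cell is in equilibrium, its cables have positive tension, and the Hessian of its elastic energy is positive semidefinite.
\end{itemize}

The energy of the cell is therefore smooth near the reference configuration and its translates. Infinitesimal mechanisms are allowed.

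\subsection{Interface-level description}

Adjacent cells are joined along $m$ \emph{lines}. Line $i$ runs from node $\alpha_i$ of cell $n$ to node $\beta_i$ of cell $n+1$, and carries a \emph{bundle} of finitely many cables in parallel. When cell $n$ is translated by $r\eb$ relative to cell $n+1$, the line is described by the vector $\db_i(r)=\pb_{\alpha_i}-\pb_{\beta_i}+(r-a)\eb$. We require that the cells be level or interpenetrating:

\begin{itemize}
\item[(A2)] $\db_i(0)\cdot\eb\ge0$ for all $i$.
\end{itemize}

The two-string interface of \cite{MRF}, in which a node pushes on a transverse cable, corresponds to equality. Fix a gap $g>0$, and set $l_i^*=|\db_i(g)|$, $\nb_i=\db_i(g)/l_i^*$ and $b_i=\nb_i\cdot\eb>0$. Every cable of bundle $i$ will have rest length at least $l_i^*$. By (A2),
\begin{equation}\label{slack}
l_i^{*2}-|\db_i(r)|^2=(g-r)\big(2\db_i(0)\cdot\eb+g+r\big)\ge g^2-r^2\qquad(|r|\le g),
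\end{equation}
so that the interface is slack for $|r|<g$.

Let us now isolate two adjacent cells. We give their configuration space $\R^{2dN}$ the mass-weighted inner product, and take all gradients and adjoints with respect to it. Let $x^*$ be the undeformed configuration with $r=g$. Let $V$ be the sum of the two cell energies, and $K$ its Hessian at $x^*$. Let $B(x)$ be the derivative of the vector of line lengths, and $B=B(x^*)$, so that
\[
(Bu)_i=\nb_i\cdot\big(u^{(1)}_{\alpha_i}-u^{(2)}_{\beta_i}\big).
\]

We write $\Rc(x)$ for the space of infinitesimal rigid motions of the whole pair at $x$. Both $K$ and $B$ vanish on $\Rc(x^*)$. The space $H=\Rc(x^*)^\perp$ splits into eigenspaces $H_0,\dots,H_J$ of $K$, with eigenvalues $0=\omega_0^2<\dots<\omega_J^2$ and orthogonal projections $\Pi_j$.

Let $\xi$ be the field equal to $\eb/2$ on the first cell and to $-\eb/2$ on the second. The two cells have equal masses, and their centers of mass lie on one axial line. Hence $\xi\perp\Rc(x^*+r\xi)$ for every $r$, and $\xi\in H_0$. Our last two assumptions are these.

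\begin{itemize}
\item[(A3)] $B$ is injective on each $H_j$, $0\le j\le J$.
\item[(A4)] $\Pi_0B^*\lambda=\xi$ for some $\lambda\in\R^m$ with positive entries.
\end{itemize}

Condition (A3) is the Hautus controllability test \cite{Hautus}: every mode changes the length of some line. For a cell without mechanisms, (A4) says that positive tensions can have their resultant on the axial line through the centers of mass. We call a beam \emph{admissible} when (A1)--(A4) hold. None of these conditions involves the stiffnesses of the bundles, which remain to be chosen.

\section{Lossless bounce of two cells}\label{bounce}

Fix a set $W=\{w_1<\dots<w_Q\}$ of positive numbers, and put
\[
\vartheta=2^{1/4}\int_0^1(1-x^4)^{-1/2}\,dx .
\]
Below, $\ep$ measures the penetration of the cells after the cables engage, and $\eta^2$ measures the stiffness of the bundles relative to that of the cell. Constants may depend on the cell, the lines, $g$ and $W$, but not on $\ep$ or $\eta$.

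\begin{theorem}\label{T1}
For an admissible beam there are $\ep_0,\eta_0,C>0$ with the following property. For all $0<\ep\le\ep_0$ and $0<\eta\le\eta_0$, one can choose bundles of at most $C/\eta$ cables each, with rest lengths in $[l_i^*,l_i^*+C\ep]$, that act as follows on an isolated pair of cells.

Suppose that the cells are undeformed, and reach $r=g$ by axial translations with velocities $v$ and $v'$, where $v-v'=\ep\eta w$ and $w\in W$. After the time
\[
\tau=\frac{2\vartheta}{\eta\sqrt w},
\]
they are again undeformed and unrotated, with $r=g$, and they translate axially with velocities $v'$ and $v$. In the frame of their center of mass, no node moves by more than $C\ep$.

Likewise, if the second cell is replaced by fixed anchors, bundles can be chosen that exactly reverse each incoming velocity $\ep\eta w$, $w\in W$.
\end{theorem}

Multiplying all the stiffnesses by $(\ep\eta)^{-2}$ rescales time and turns the speeds $\ep\eta w_q$ into $w_q$. Any finite list of speeds can thus be prescribed, provided that the cell is stiff enough. The rest of this section proves the theorem.

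\subsection{A balanced cubic law}

We work in the frame of the center of mass, and set
\[
x=x^*+\ep u,\qquad \theta=\eta t,\qquad s_i(u)=\frac{l_i(x^*+\ep u)-l_i^*}{\ep}.
\]
Write the tension of bundle $i$ as $\ep\eta^2\psi_i(s_i)$. With primes denoting $\theta$-derivatives, Eqn.~\eqref{motion} becomes
\begin{equation}\label{scaled}
u''+\frac{\nabla V(x^*+\ep u)}{\ep\eta^2}+B(x^*+\ep u)^*\psi(s(u))=0,\qquad u(0)=0,\quad u'(0)=w_q\xi .
\end{equation}

Let $\rho_q$ solve $\rho''+\rho^3=0$, $\rho(0)=0$, $\rho'(0)=w_q$. It increases up to the value $\hat\rho_q=(2w_q^2)^{1/4}$, which it reaches at $\theta_q=\vartheta/\sqrt{w_q}$. We denote its inverse on $[0,\hat\rho_q]$ by $\Theta_q$, and set $\hat\rho_0=0$ and $R=\hat\rho_Q+1$. Our aim is to choose $\psi$ so that the solution of \eqref{scaled} satisfies $u'(\theta_q)=0$ for every $q$.

Let $P$ be the orthogonal projection onto $\ker K$. The map $PB(x^*+r\xi)^*$ takes values in the orthogonal complement of $\Rc(x^*+r\xi)$ within $\ker K$. This space contains $\xi$, and its dimension does not depend on $r$. By (A3) the map is onto at $r=0$, hence also for small $r$. By (A4), there is then a smooth positive function $\lambda(r)$, with $\lambda(0)=\lambda$, such that
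\begin{equation}\label{balance}
PB(x^*+r\xi)^*\lambda(r)=\xi .
\end{equation}

For small $\ep$, the function $\rho\mapsto s_i(\rho\xi)$ vanishes at $0$ and is $O(\ep)$-close to $b_i\rho$ in $C^3[-R,R]$. It is therefore increasing, and we may define a smooth force law by
\begin{equation}\label{law}
\tilde\psi_i\big(s_i(\rho\xi)\big)=\lambda_i(\ep\rho)\,\rho_+^3+\eta^2h_i(\rho).
\end{equation}
For rigid cells and $h=0$, the motion would be exactly $u=\rho_q\xi$. The correction $h$ will cancel the effects of the elasticity of the cells.

\subsection{Tuning of the bundles}

Choose compact intervals $I_q\subset(\hat\rho_{q-1},\hat\rho_q)$ with nonempty interior. The correction depends on a parameter $\mu=(\mu_1,\dots,\mu_Q)\in H^Q$, with $\max_q|\mu_q|\le\delta\le1$. It has a slow part and a fast part, $h=h^s+h^f$, both supported in $\bigcup_qI_q$.

\paragraph{Slow part.}
For $\rho=\rho_q(\theta)$, and with $K^+$ the pseudoinverse of $K$, define
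\[
D=\operatorname{diag}\big(3\lambda_i\rho^2/b_i\big),\qquad
\zeta_0=\rho^3K^+B^*\lambda,\qquad
G=\zeta_0''+B^*DB\zeta_0 .
\]
Given a forcing $F(\theta)$, let $L_qF=z'(\theta_q)$, where $z(\theta)\in H_0$ solves
\[
z''+\Pi_0B^*DBz=\Pi_0F,\qquad z(0)=z'(0)=0 .
\]
For $f\in H_0$, let $Y$ solve the homogeneous equation with $Y(\theta_q)=f$ and $Y'(\theta_q)=0$. Integration by parts gives
\begin{equation}\label{dual}
\langle f,L_qF\rangle=\int_0^{\theta_q}\langle Y,F\rangle\,d\theta .
\end{equation}

Suppose that \eqref{dual} vanishes for all $F=B^*h(\rho_q)$ with $h$ smooth and supported in $I_q$. Then $BY=0$ on an interval. By (A3), $Y=0$ there, so $Y\equiv0$ and $f=0$. Such functions $h$ therefore produce every value of $L_qB^*h(\rho_q)$ in $H_0$. They have no effect at the lower speeds, for which $\rho$ never reaches $I_q$.

Proceeding in the order $q=1,\dots,Q$, we can thus choose a smooth $h^s$, affine in $\mu$ and independent of $\ep$ and $\eta$, such that
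\begin{equation}\label{slow}
L_q\big(G-B^*h^s(\rho_q)\big)=-\Pi_0\mu_q,\qquad q=1,\dots,Q .
\end{equation}

\paragraph{Fast part.}
By (A3), the map $\Pi_jB^*:\R^m\to H_j$ has a right inverse $S_j$. Take smooth functions $\chi_q$, supported in $I_q$, with $\int_0^{\theta_q}\chi_q(\rho_q)\,d\theta=2$, and set
\begin{equation}\label{fast}
h^f(\rho)=\sum_{q=1}^Q\sum_{j=1}^J\chi_q(\rho)\cos\!\Big(\frac{\omega_j(\theta_q-\Theta_q(\rho))}{\eta}\Big)\,S_j\Pi_j\mu_q .
\end{equation}
The complete correction satisfies
\begin{equation}\label{hbounds}
|h|\le C,\qquad |dh/d\rho|\le C/\eta,\qquad \eta^2|d^2h/d\rho^2|\le C(\delta+\eta).
\end{equation}

\paragraph{Realization by cables.}
For small $\ep$, the cubic term of \eqref{law} has second $s$-derivative at least $c\rho$ on $0\le\rho\le R$, with $c>0$. Since $h$ is supported away from $\rho=0$, the bounds \eqref{hbounds} show that $\tilde\psi_i$ is convex when $\delta$ and $\eta$ are small. We fix such a $\delta$ once and for all.

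Let $\psi_i$ be the piecewise linear interpolant of $\tilde\psi_i$ on $\nu$ equal subintervals of $[0,s_i(R\xi)]$, extended by zero for $s<0$. Convexity gives
\[
\psi_i(s)=\sum_{k=0}^{\nu-1}c_{ik}(s-\gamma_{ik})_+,\qquad c_{ik}\ge0,
\]
where the $\gamma_{ik}$ are the mesh points. This is exactly the response of a bundle of cables with stiffnesses $\eta^2c_{ik}$ and rest lengths $l_i^*+\ep\gamma_{ik}$. The coefficients depend continuously on $\mu$. The second derivative of $\tilde\psi_i$ is uniformly bounded, so $|\psi_i-\tilde\psi_i|\le C\nu^{-2}$ for $s\le s_i(R\xi)$.

\subsection{Residual velocity at the turning time}

Put $\kappa=\ep+\eta^{1/2}+(\nu\eta)^{-2}$.

\begin{lemma}\label{L1}
If $\kappa$ is small enough, the solution of \eqref{scaled} is uniformly bounded on $[0,\theta_q]$, and
\[
\big|\eta^{-2}\Pi_Hu'(\theta_q)+\mu_q\big|\le C\kappa
\]
uniformly in $\mu$, where $\Pi_H$ is the orthogonal projection onto $H$.
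\end{lemma}

\begin{proof}
Write $\rho=\rho_q(\theta)$ and
\[
u=\rho\xi+\eta^2(z-\zeta_\ep),\qquad
\zeta_\ep=\rho^3K^+B(x^*+\ep\rho\xi)^*\lambda(\ep\rho).
\]
Then $z(0)=z'(0)=0$, and $\zeta_\ep=\zeta_0+O(\ep)$ in $C^2[0,\theta_q]$. Since $\rho'(\theta_q)=0$, we also have $u'(\theta_q)=\eta^2z'(\theta_q)$.

We expand the forces in \eqref{scaled} for as long as $z$ stays in a fixed ball. The energy $V$ is invariant under separate translations of the two cells. The elastic force is therefore
\[
K(z-\zeta_\ep)+O(\ep\eta^2).
\]
The cubic part of the interface force is a $C^2$ function of $u$, uniformly in $\ep$. By \eqref{balance}, its value at $u=\rho\xi$ is $\rho^3\xi+K\zeta_\ep$, and its derivative there is $B^*DB+O(\ep)$. It thus equals
\[
\rho^3\xi+K\zeta_\ep+\eta^2B^*DB(z-\zeta_\ep)+O(\ep\eta^2+\eta^4).
\]
By \eqref{hbounds}, the correction contributes $\eta^2\big(B^*h(\rho)+O(\ep+\eta)\big)$. The interpolation contributes $O(\nu^{-2})$. Using $\rho''+\rho^3=0$ and dividing by $\eta^2$, we obtain
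\begin{equation}\label{zeq}
z''+\eta^{-2}Kz+B^*DBz=G-B^*h(\rho)+O(\kappa).
\end{equation}

The Duhamel kernel of $z''+\eta^{-2}Kz$ is $\theta$ on $\ker K$, and $(\eta/\omega_j)\sin(\omega_j\theta/\eta)$ on $H_j$ for $j\ge1$. This kernel and its derivative are bounded uniformly in $\eta$. As long as the remainder in \eqref{zeq} is at most $1$, Gronwall's inequality gives $|z|+|z'|\le C_1$, with $C_1$ independent of the chosen ball. Taking the ball of radius $C_1+1$, and then $\kappa$ small, extends these estimates to all of $[0,\theta_q]$. The kernel also shows that $\Pi_jz=O(\eta)$ for $j\ge1$.

\emph{Zero modes.} We have $Bz=B\Pi_0z+O(\eta)$. Projecting \eqref{zeq} onto $H_0$ and using \eqref{slow}, we find
\[
\Pi_0z'(\theta_q)=-\Pi_0\mu_q-L_qB^*h^f(\rho_q)+O(\kappa).
\]
Only the terms of \eqref{fast} with index $q'\le q$ are active. Their phases $\Theta_{q'}(\rho_q(\theta))$ have nonzero derivative on the support. One integration by parts in \eqref{dual} gives $L_qB^*h^f(\rho_q)=O(\eta)$.

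\emph{Elastic modes.} For $j\ge1$,
\[
\Pi_jz'(\theta_q)=\int_0^{\theta_q}\cos\!\Big(\frac{\omega_j(\theta_q-\theta)}{\eta}\Big)\,
\Pi_j\big(G-B^*DBz-B^*h^s-B^*h^f\big)\,d\theta+O(\kappa).
\]
The first three terms in the last bracket have uniformly bounded derivatives, so they contribute $O(\eta)$. Consider the term of \eqref{fast} with indices $(q',j')$.

If $q'=q$, its cosine is $\cos(\omega_{j'}(\theta_q-\theta)/\eta)$. By the normalization of $\chi_q$, it contributes $-\Pi_j\mu_q+O(\eta)$ when $j'=j$, and $O(\eta)$ otherwise.

If $q'<q$, the product of the cosines has phases $\eta^{-1}\big(\omega_j\theta\pm\omega_{j'}\Theta_{q'}(\rho_q(\theta))\big)$, up to constants. Here
\[
\frac{d}{d\theta}\,\Theta_{q'}(\rho_q(\theta))
=\Big(1+\frac{w_q^2-w_{q'}^2}{w_{q'}^2-\rho^4/2}\Big)^{1/2},
\]
and the right-hand side has a strictly positive $\theta$-derivative while $\rho\in I_{q'}$. Van der Corput's lemma states that $\int e^{i\varphi/\eta}\chi\,d\theta=O(\eta^{1/2})$ for a smooth amplitude $\chi$ on an interval where $|\varphi''|$ is bounded below \cite[Ch.~VIII, \S1.2]{Stein}. These terms are therefore $O(\eta^{1/2})$.

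We conclude that $\Pi_jz'(\theta_q)=-\Pi_j\mu_q+O(\kappa)$ for every $j\ge0$.
\end{proof}

\subsection{Exact cancellation}

Take $\nu=\lceil C_2/\eta\rceil$ with $C_2$ large, and take $\ep_0,\eta_0$ small, so that Lemma~\ref{L1} applies with $C\kappa\le\delta$. The map
\[
\mu\longmapsto\big(\mu_q+\eta^{-2}\Pi_Hu_q'(\theta_q)\big)_{q=1}^Q,
\]
where $u_q$ solves \eqref{scaled}, is continuous and sends the set $\max_q|\mu_q|\le\delta$ into itself. Brouwer's theorem provides a fixed point. For the corresponding bundles, $\Pi_Hu_q'(\theta_q)=0$ for all $q$ at once.

Thus $u'=u_q'(\theta_q)$ is a rigid field. It has the form $\mathbf{b}+\Omega x^*$, node by node, with $\Omega$ skew, and $|\Omega|\le C|u'|$ by (A1). The linear and angular momenta vanish initially and are conserved. Hence $u'$ is orthogonal to $\mathbf{b}+\Omega(x^*+\ep u)$, which gives
\[
|u'|^2=-\ep\langle u',\Omega u\rangle\le C\ep|u'|^2 .
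\]
For small $\ep$, it follows that $u'=0$.

Eqn.~\eqref{scaled} is time-reversible and has a locally Lipschitz force. By uniqueness, $u_q(\theta_q+\theta)=u_q(\theta_q-\theta)$. In particular, $u_q(2\theta_q)=0$ and $u_q'(2\theta_q)=-w_q\xi$. Adding back the velocity $(v+v')/2$ of the center of mass proves the assertion for two cells.

For fixed anchors, we take $H$ to be the whole configuration space of one cell, with $\xi=\eb$ at every node, and replace $B$ by $\phi\mapsto B(\phi,0)$. Condition (A4) holds with $2\lambda$. If an eigenvector $\phi$ had $B(\phi,0)=0$, then (A3) would force $(\phi,0)\in\Rc(x^*)$, and so $\phi=0$. Condition (A3) is therefore inherited as well. The same proof applies, with $\Rc=\{0\}$ and without the momentum argument. \qed

\section{Compact compression waves}\label{waves}

We now equip every interface of the beam with the bundles of Theorem~\ref{T1}. Let $\Wc=\ep\eta W$ be the set of tuned speeds. For $|v|=\ep\eta w\in\Wc$, define
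\begin{equation}\label{sigma}
\sigma(v)=\frac{|v|\tau}{2}=\ep\vartheta\sqrt w,\qquad T(v)=\frac{g+\sigma(v)}{v}.
\end{equation}
By a \emph{compacton} we mean a nonconstant solution of \eqref{motion} in which the nodal displacements of cell $n$ are $U(t-nT)$, where $\dot U$ has compact support and both end values of $U$ are rigid translations.

\begin{theorem}\label{T2}
For an admissible beam, and after reducing $\ep_0$ if necessary, the following statements hold.
\begin{itemize}
\item[(a)] For each $v$ with $|v|\in\Wc$, there is a compacton with $T=T(v)$ and phase speed
\[
c=\frac{a\,v}{g+\sigma(v)} .
\]
At any time, all but at most two cells are undeformed and at rest. The wave displaces each cell by $g+\sigma(v)$ in its direction of travel.

\item[(b)] Giving the velocity $v\eb$, $v\in\Wc$, to the first cell of a beam at rest launches this compacton, which carries all the impact energy. At a fixed base with tuned bundles, it is reflected into the compacton with parameter $-v$.

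\item[(c)] Let $v_1>v_2$, with $|v_1|$, $|v_2|$ and $v_1-v_2$ in $\Wc$. Consider two incoming compactons, the $j$-th of which engages the interface between cells $n$ and $n+1$ at time $t_j+nT(v_j)$. The lag $t_2-t_1$ matters only modulo $T(v_1)-T(v_2)$. For all lags outside a fraction $O(\ep)$ of this period, the same two compactons emerge from the collision, and nothing else moves. The only change is
\begin{equation}\label{shift}
t_1\mapsto t_1-\frac{\Lambda}{v_1},\qquad t_2\mapsto t_2+\frac{\Lambda}{v_2},\qquad
\Lambda=g+\sigma(v_1)+\sigma(v_2)-\sigma(v_1-v_2).
\end{equation}
\end{itemize}
\end{theorem}

Part (c) covers both head-on and overtaking collisions. Since $W$ is arbitrary, it can be chosen to contain the differences of any finite family of velocities.

\subsection{Propagation, impact and reflection}

Let $y_n$ be the axial displacement of the center of mass of cell $n$, plus $ng$. The \emph{spacing} $\Delta_n=y_{n+1}-y_n=g-r$ equals $g$ at rest, and vanishes when the cables engage.

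\begin{lemma}\label{L2}
Consider a motion in which the cells translate axially with velocities in $\{0\}\cup\pm\Wc$, except that a pair performs a bounce of Theorem~\ref{T1} whenever its spacing reaches zero. There is a constant $C_0$ for which this motion solves \eqref{motion}, provided that all spacings stay below $3g/2$, and that the two spacings adjacent to each bounce are at least $C_0\ep$ when it starts.
\end{lemma}

\begin{proof}
By \eqref{slack}, two undeformed cells with spacing $0<\Delta\le3g/2$ have $l_i^*-l_i\ge g\Delta/(4l_i^*)$. A bounce lasts $O(1/\eta)$, and the translation velocities are $O(\ep\eta)$. During a bounce, every node of the beam therefore moves by $O(\ep)$, and every cell is within $O(\ep)$ of an undeformed translate. For large $C_0$, the two adjacent interfaces remain slack throughout. The bouncing pair is then isolated, and every cell not engaged in a bounce is free.
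\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a,b)]
Let $v>0$ and $\sigma=\sigma(v)$. Suppose that cell $n$ has displacement $g$ and velocity $v$, that the cells ahead are at rest with displacement $0$, and that those behind are at rest with displacement $g+\sigma$. A bounce starts, with adjacent spacings $g-\sigma$ and $g$.

During the bounce, both cells advance by $v\tau/2=\sigma$. Cell $n$ ends at rest with displacement $g+\sigma$. Cell $n+1$ leaves with velocity $v$ and travels the remaining distance $g-\sigma$. After the total time $\tau+(g-\sigma)/v=T(v)$, the initial state recurs with $n+1$ in place of $n$. Lemma~\ref{L2} applies for small $\ep$, and only the bouncing pair or the flying cell is ever in motion. The case $v<0$ is the same with the order of the cells reversed. This proves (a).

An impacted first cell flies through the distance $g$ and enters the state just described. Energy conservation shows that the wave carries all the energy supplied. At a fixed base, the last cell arrives with displacement $g$ and leaves with velocity $-v$. It engages its neighbor after traveling the distance $g-\sigma$, and this starts the compacton with parameter $-v$.
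\end{proof}

\subsection{Collision between two compactons}

As in the classical hard-rod gas \cite{BDS}, it is convenient to follow the velocities rather than the cells. We attach a \emph{carrier} to each velocity, zero included, and let two carriers trade cells in a bounce.

If a bounce with velocities $v>v'$ starts at the position $y$, it ends at $y+(v+v')\tau/2$. Relative to uniform motion, the faster carrier is therefore shifted backward by $\sigma(v-v')$, and the slower one forward by the same amount. A compacton is one moving carrier that crosses a row of resting carriers spaced $g$ apart.

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
Write $\sigma_j=\sigma(v_j)$ and $\sigma_{12}=\sigma(v_1-v_2)$. At time $0$, let cells $0$ and $1$ start a bounce at $y=0$, with velocities $v_1$ and $v_2$. Put all other cells at rest, with spacing $g$ on each side, and with
\[
y_{-1}=-\ell,\qquad y_2=g-\sigma_1-\sigma_2-\ell,\qquad C_3\ep\le\ell\le g-C_3\ep .
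\]
Continue this state forward and backward in time by flights and bounces.

Each moving carrier crosses equally spaced resting carriers. Its position is thus $\bar v_jt+O(\ep)$, where $\bar v_j=v_jg/(g+\sigma_j)$. Consecutive resting carriers are always $g+O(\ep)$ apart. Every encounter with a resting carrier occurs at a time $|t|\ge(C_3-O(1))\ep/\max_j|v_j|$. The two moving carriers are then at least $|\bar v_1-\bar v_2||t|-O(\ep)$ apart. This exceeds $C_0\ep$ when $C_3$ is large and $\ep$ is small, because the ratio $v_1/v_2\ne1$ is fixed by $W$. Lemma~\ref{L2} shows that the motion solves \eqref{motion}.

In either time direction, each moving carrier crosses one of the two resting carriers nearest to the origin, and moves it away from the other by $\sigma_j$. Their distance thus returns to $g$. For large $|t|$, the solution consists exactly of two separating compactons in an otherwise undeformed beam.

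The incoming times have the form $t_j=-\ell/v_j+\text{const}$. As $\ell$ varies, the lag covers an interval of length
\[
(g-2C_3\ep)\,|1/v_1-1/v_2|=(1-O(\ep))\,|T(v_1)-T(v_2)| .
\]

It remains to compute the shifts. The mutual bounce moves carrier 1 backward by $\sigma_{12}$. The resting carriers to the right of carrier 2 lie $\sigma_2$ behind the row formed by those to its left, whatever the sign of $v_2$. The time at which carrier 1 meets a given resting carrier therefore changes by $(\sigma_{12}-\sigma_2)/v_1$. Carrier 1 has also gained one place in the ordering, so this meeting occurs at an interface whose index is larger by one. The change in $t_1$ is
\[
(\sigma_{12}-\sigma_2)/v_1-T(v_1)=-\Lambda/v_1 .
\]
In the same way, carrier 2 is moved forward by $\sigma_{12}$, meets a row advanced by $\sigma_1$, and loses one place. The change in $t_2$ is $(\sigma_1-\sigma_{12})/v_2+T(v_2)=\Lambda/v_2$.
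\end{proof}

The double impact test of \cite{MRF} applies equal and opposite velocities to the ends of a beam with an even number of cells. In our beams it gives $\ell=g/2-\sigma(v)$, so the collision is exactly elastic whenever $v,2v\in\Wc$.

\subsection{Necessity of slackening}

\begin{proposition}
In any periodic beam governed by \eqref{motion}, a compacton whose members keep positive length must make some cable slack.
\end{proposition}

\begin{proof}
Otherwise every member carries the force $k(l-\bar l)$ at all times. Since $U$ is constant outside a bounded interval, the lengths are bounded away from zero. The sequence $(U(t-nT))_n$ then solves an ordinary differential equation in $\ell^\infty$ whose right-hand side is analytic near the orbit. Hence $U$ is real analytic. As $\dot U$ has compact support, $U$ is constant, a contradiction.
\end{proof}

\section{Two- and three-dimensional beams}\label{beams}

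We now show that admissible beams are abundant. The only delicate condition is (A3) for the elastic modes.

\subsection{Generic member stiffnesses}

Call two members of a cell \emph{linked} if they share a node and are not perpendicular. Let $\phi_f$ be the gradient of the length of member $f$, and let $k_f$ be its stiffness. We keep the self-stress fixed as the $k_f$ vary, by adjusting the rest lengths.

\begin{lemma}\label{L3}
Suppose that the cell is infinitesimally rigid as a bar framework, and that any two members are joined by a chain of linked members. Suppose also that $B(\phi_{f_0},0)$ and $B(0,\phi_{f_0})$ are linearly independent for some member $f_0$. Then, for all stiffness vectors $k$ outside a proper algebraic set, $B$ is injective on every $H_j$ with $j\ge1$.
\end{lemma}

\begin{proof}
Let $E$ be the orthogonal complement of the rigid motions of one cell, and let $M=\dim E$. By rigidity, the $\phi_f$ span $E$. The Hessian of the cell on $E$ is $A(k)+A_0$, where $A(k)=\sum_fk_f\phi_f\phi_f^*$ and $A_0$ is the fixed geometric stiffness.

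We first show that $p(X,k)=\det(X-A(k))$ is irreducible. This polynomial is homogeneous, monic in $X$, and of degree one in each $k_f$. In a nontrivial factorization, both factors can be taken homogeneous and monic in $X$, and each $k_f$ occurs in exactly one of them. The coefficients of $X^{M-1}k_f$ and $X^{M-2}k_fk_{f'}$ in $p$ are
\[
-|\phi_f|^2\qquad\text{and}\qquad|\phi_f|^2|\phi_{f'}|^2-\langle\phi_f,\phi_{f'}\rangle^2 .
\]
If $k_f$ and $k_{f'}$ occurred in different factors, the second coefficient would equal $|\phi_f|^2|\phi_{f'}|^2$. Linked members have $\langle\phi_f,\phi_{f'}\rangle\ne0$, so all the $k_f$ occur in the same factor. The other factor is then a power of $X$. This is impossible, because $A(k)$ is positive definite for positive $k$.

Next, put $B_1\phi=B(\phi,0)$ and $B_2\phi=B(0,\phi)$. For a symmetric operator $A$ on $E$, let $Z$ be the adjugate of $X-A$, and define
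\[
\Gamma(X,A)=\operatorname{tr}(B_1ZB_1^*)\,\operatorname{tr}(B_2ZB_2^*)-\big(\operatorname{tr}(B_1ZB_2^*)\big)^2 .
\]
At a multiple eigenvalue, $Z=0$. At a simple eigenvalue with eigenvector $\phi$, the operator $Z$ is a nonzero multiple of $\phi\phi^*$, and $\Gamma$ is a nonzero multiple of the Gram determinant of $B_1\phi$ and $B_2\phi$.

Let $\mathcal P(A)$ be the product of $\Gamma(X,A)$ over the eigenvalues $X$ of $A$. It is a homogeneous polynomial in $A$. It is nonzero exactly when every eigenvalue is simple and has independent vectors $B_1\phi$, $B_2\phi$. This property implies the required injectivity, since each $H_j$ with $j\ge1$ is then spanned by $(\phi,0)$ and $(0,\phi)$.

Now $\mathcal P(A(k))$ is the resultant in $X$ of $p$ and $\Gamma(X,A(k))$. If it vanished identically, the irreducible polynomial $p$ would divide $\Gamma(X,A(k))$. Take $k_{f_0}=1$, all other $k_f=0$, and $X=|\phi_{f_0}|^2$. Then $X$ is a simple eigenvalue with eigenvector $\phi_{f_0}$, so $p=0$ and $\Gamma\ne0$. Hence $\mathcal P(A(k))\not\equiv0$. Finally, $\mathcal P(A(k))$ is the part of highest degree of $\mathcal P(A(k)+A_0)$, which is therefore a nonzero polynomial in $k$.
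\end{proof}

\subsection{Beams of arbitrary thickness}

Fix an integer thickness $L\ge2$, and let $a=1$. Place equal masses at the following points, the first coordinate being axial:
\[
\text{rear nodes }(0,\mathbf{j}),\ \mathbf{j}\in\{0,1,\dots,L\}^{d-1};\qquad
\text{front nodes }(1,\mathbf{j}),\ \mathbf{j}\in\{\tfrac12,\tfrac32,\dots,L-\tfrac12\}^{d-1}.
\]
The lines join each front node to the $2^{d-1}$ nearest rear nodes of the next cell. In 2D, this is a row of two-string interfaces.

As members, take the edges of any triangulation of the convex hull that has all the nodes as vertices. Include the member $f_0$ that joins the corner $(0,\mathbf{0})$ to its nearest front node, and any further members. Choose any self-stress, and use cables for any members in tension. For example, the further members can be given arbitrary positive tensions, which the rigid triangulation equilibrates. No symmetry is imposed on the members, so the cell may be chiral.

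\begin{theorem}\label{T3}
Let $d\in\{2,3\}$, $L\ge2$ and $0<g<1/4$. For all sufficiently large member stiffnesses outside a proper algebraic set, these beams are admissible. They can therefore be tuned to carry the compactons of Theorem~\ref{T2}.
\end{theorem}

\begin{proof}
Each simplex is infinitesimally rigid, and the simplices are connected through common facets. The cell is therefore infinitesimally rigid. For large stiffnesses, $A(k)+A_0$ is positive definite on $E$ and the rest lengths are positive. Thus (A1) holds, and the only zero modes of a cell are rigid motions. Condition (A2) holds with equality.

With equal tensions in all the lines, the transverse forces cancel at each front node, and the axial forces are equal. Their resultant passes through the center of the cross-section, as does the axial line through the centers of mass. This gives (A4).

Let $u\in H_0$ satisfy $Bu=0$. It consists of two rigid fields, one for each cell. Their difference is orthogonal, at each front node, to all the lines that meet there. The directions $(g,\pm\frac12)$, or $(g,\pm\frac12,\pm\frac12)$, span $\R^d$, so the difference vanishes at all the front nodes. These nodes affinely span a hyperplane, and the two rigid fields coincide. Hence $u\in\Rc(x^*)\cap H=\{0\}$.

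For the elastic modes we use Lemma~\ref{L3}. A triangle has at most one right angle, so all the edges of the triangulation are joined by chains of linked members. Any further member is linked to one of them, because the edges at a node span $\R^d$.

Only one line ends at the corner node. Thus $B(0,\phi_{f_0})$ has a single nonzero entry, proportional to $g+(d-1)/4$. The vector $B(\phi_{f_0},0)$ has an entry proportional to $g+(d-3)/4\ne0$ on a different line, which ends at a neighbor of the corner. The two vectors are independent, and (A3) follows.
\end{proof}

These cells have $4L-1$ elastic modes in 2D, and $6L^2+6L-3$ in 3D. The compacton leaves all of them, together with the lateral translations and the rotations, exactly at rest.

\section{Concluding remarks}\label{conclusions}

We have proved that 2D and 3D tensegrity beams with elastic members and large displacements can carry true compactons. The thermalization and energy leaking observed in \cite{MRF} can be removed entirely through the design of the interfaces, for cells of any thickness and without any symmetry. An impact then produces a single wave that spans at most two cells. Its speed and its collision shifts are given in closed form by Eqns.~\eqref{sigma} and \eqref{shift}.

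The results have definite limits. They concern tuned beams with slack interfaces, and say nothing about exact waves in the particular lattices of \cite{MRF}. Each design is exact for a finite set of speeds, although this set is arbitrary. The thresholds $\ep_0$ and $\eta_0$ have not been evaluated, and the bundles are obtained from a fixed point theorem. The fraction $O(\ep)$ of collision phases that we exclude contains the encounters in which three cells interact at once. Finally, we have not proved that the compactons are stable under lateral perturbations or fabrication errors. Stability, and the smallest number of cables needed for a given cell, are the natural next questions for the sound focusing devices proposed in \cite{MRF}.

\end{document}
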